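\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\HH{{\cal H}}
\def\FF{{\cal F}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\square$ \bigskip}}

\begin{document}

\title{Small deviations and Chung's law for the range of planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, up to constants in the exponent, the probability that the range of a
centered planar random walk with finite variance stays within $x$ of its mean
until time $n$. One formula covers every $x$ from a constant up to the order
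of the standard deviation. It yields Chung's law of the iterated logarithm for
the planar range and the small ball rate of renormalized self-intersection
local time.
\end{abstract}

\section{Introduction}

Throughout, $S_n=X_1+\cdots+X_n$ is a random walk on $\Z^2$ whose steps are
centered, have finite variance, and generate the group $\Z^2$. Symmetry is not
assumed. Put
\[
R_n=\#\{S_1,\dots,S_n\},\qquad \ol R_n=R_n-\E R_n,\qquad
R_n^*=\max_{k\le n}|\ol R_k|.
\]
The typical size of $R_n^*$ is $n/\log^2n$. Bass, Chen and Rosen \cite{BCR}
estimated the probability that $\ol R_n$ or $-\ol R_n$ is much larger than
this, and obtained the two limsup laws of the iterated logarithm. We treat the
third kind of deviation, in which $R_n^*$ is much smaller than usual. Define
\[
\Psi(n,x)=\frac{n}{x\log n}\,\log\Big(\frac{\log n}{\log(x\log^2x)}\Big).
\]

\begin{theorem}\label{main}
There are positive constants $x_0,\eps_0,C_1,C_2$, depending only on the step
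distribution, such that whenever $x_0\le x\le \eps_0n/\log^2n$,
\begin{equation}
e^{-C_1\Psi(n,x)}\le \P(R_n^*\le x)\le e^{-C_2\Psi(n,x)}.
\end{equation}
\end{theorem}

For bounded $x$ the exponent has order $n\log\log n/\log n$. At the other end,
if $b_n\to\infty$ and $b_n\le\sqrt n$, then
\begin{equation}\label{moder}
-\log\P\Big(R_n^*\le \frac{n}{\log^2n}\cdot\frac{\log b_n}{b_n}\Big)\asymp b_n.
\end{equation}
In \cite{BCR}, a cost of order $b_n$ corresponds to an upward deviation of
order $\log b_n$ or a downward deviation of order $b_n$, in units of
$n/\log^2n$. By (\ref{moder}), the same cost confines the whole process to a
tube of width $(\log b_n)/b_n$. This determines the liminf behavior.

\begin{theorem}\label{chung}
There is a constant $\Lambda\in(0,\infty)$, depending only on the step
distribution, such that
\[
\liminf_{n\to\infty}\ \frac{\log^2n\,\log\log n}{n\,\log\log\log n}\,
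\max_{k\le n}|R_k-\E R_k|=\Lambda,\qquad\mbox{\rm a.s.}
\]
\end{theorem}

Let $\gamma_t$ denote the renormalized self-intersection local time of planar
Brownian motion, as in \cite{BC}.

\begin{corollary}\label{gam}
As $\eps\to0$,
\[
-\log\P\Big(\sup_{t\le1}|\gamma_t|\le\eps\Big)\asymp\frac1\eps\log\frac1\eps.
\]
\end{corollary}

\begin{remark}
{\rm These results give the order of the exponent only. We do not prove that
the ratio of the two sides of (\ref{moder}) converges, and we do not identify
$\Lambda$.}
\end{remark}

Since $\gamma$ is self-similar of index one, scaling would suggest the rate
$1/\eps$. The extra logarithm comes from the long memory of the range. At time
$n$ the mean grows at a rate of order $1/\log n$, whereas a walk that spends
time $m$ in unexplored territory finds new sites at a rate of order
$1/\log m$. To stay in a narrow tube, the walk must therefore keep meeting its
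own past at just the right density. It cannot live only where the density is
right, because every region that it explores starts out empty. The upper bound
in Theorem \ref{main} turns this observation into a counting argument. For the
lower bound we steer the walk by feedback between a heavily visited region and
a sparsely visited one, while it builds the next heavily visited region.

The planar range has been studied since Dvoretzky and Erd\H{o}s \cite{DE}. Its
limit law is due to Le Gall \cite{LG}, the functional form of that law is in
\cite{Ba}, and the limsup laws are in \cite{BK} and \cite{BCR}. Deviations on
larger scales are treated in \cite{DV}, \cite{HK}, \cite{LV} and \cite{PV}.
In dimensions three and higher the centered range is close to a Brownian
motion \cite{Ha}, \cite{BK}, so the model for liminf laws is Chung's theorem
\cite{Chung}. In dimension one no centering is needed, and small deviations
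were obtained by Chen \cite{Ch}. We know of no earlier small deviation rate or
Chung-type law for the centered range in the plane.

Cutting time into blocks and steering the walk along a line is the method used
for upward deviations in \cite{BK}, \cite{BCR} and \cite{PV}. There the aim is
to prevent distant blocks from intersecting. Here they must be made to
intersect at a prescribed rate. Section 2 contains the estimates for one block,
Sections 3 and 4 prove Theorem \ref{main}, and Section 5 derives its
consequences.

\section{Estimates for one block of time}

We write $|y|$ for the supremum norm, $S(I)=\{S_k:k\in I\}$, and $\FF_k$ for
the natural filtration. Under $\P^z$ the walk starts at $z$. A site is
\emph{discovered} at the first positive time it is visited. Constants $c,C$
may depend on the step distribution and may change from line to line. In a
denominator, $\log l$ is read as $1$ if $l\le2$.

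Let $p_k(y)=\P(S_k=y)$ and $\HH(n)=\sum_{k=0}^np_k(0)$. The local limit
theorem \cite[Section 7]{Sp}, applied in each period class, gives
$p_k(y)\le C/k$ and, for every $a\ge1$ and all large $m$,
\begin{equation}\label{llt}
\sum_{m<k\le2m}p_k(y)\ge c(a),\qquad |y|\le a\sqrt m.
\end{equation}
Hence $\HH(n)\asymp\log n$, and $\HH(k)-\HH(l)\asymp\log(k/l)$ when $l$ is
large and $k\ge2l$. If $S_k=y$, one half of the walk has displacement at least
$|y|/2$. Chebyshev's inequality for that half and the bound $C/k$ for the other
show that $p_k(y)\le C/(1+k+|y|^2)$. Put
\[
h_m(y)=1+\log^+\frac{\sqrt m}{1+|y|}.
\]
Starting from a visit to $y$, the expected number of visits within $m$ steps is
$\HH(m)$. Therefore
\begin{equation}\label{hit}
\P(y\in S[0,m])\le\frac{Ch_m(y)}{\log m},\qquad
\P(y\in S(m,2m])\le\frac C{\log m}.
\end{equation}

Let $r_k=\E R_k$ and $e_k=r_k-r_{k-1}$. Reversing the order of the steps gives
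$e_k=\P(S_i\ne0,\ 1\le i<k)$, which is nonincreasing in $k$. Set
\begin{gather*}
W(k,l)=\#\big(S[1,k]\cap S(k,k+l]\big),\qquad
\ol R^{(k)}_l=\#S(k,k+l]-r_l,\\
g(k,l)=\E W(k,l)=\sum_{i=1}^l(e_i-e_{k+i}).
\end{gather*}
We use repeatedly the identity
\begin{equation}\label{id}
\ol R_{k+l}-\ol R_k=g(k,l)-W(k,l)+\ol R^{(k)}_l .
\end{equation}
Note that $g$ is nondecreasing in both variables, and $W$ is nondecreasing in
$l$.

\begin{lemma}\label{mean}
We have $e_k\asymp1/\log k$. There is $l_0$ such that, for $l\ge l_0$ and
$k\ge l_0l$,
\[
g(k,l)\asymp\frac{l\log(k/l)}{\log l\,\log k}.
\]
\end{lemma}

\proof We use the last-exit argument of \cite{DE}. The identity
$\sum_{j=0}^np_j(0)e_{n-j+1}=1$ gives $e_{n+1}\le1/\HH(n)$. The same identity
at time $2n$ gives
\[
1\le\HH(n)e_{n+1}+\frac Cn\sum_{i\le n}e_i\le\HH(n)e_{n+1}+\frac C{\log n}.
\]
Thus $e_n=1/\HH(n)+O(\log^{-2}n)$. Summation yields, for $k\ge l$,
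\[
g(k,l)=\frac l{\HH(l)}-\frac l{\HH(k)}+O\Big(\frac l{\log^2l}\Big).
\]
The error is dominated by the main term when $l$ and $k/l$ are large.\qed

In particular, fix $\theta\in(0,1)$ and let $m\ge\max(l_0,n^\theta)$. With
constants depending on $\theta$,
\begin{equation}\label{gest}
g(k,l)\asymp\frac{l\log(k/m)}{\log^2m}\qquad\mbox{if }\ m\le l\le\sqrt{km},
\quad l_0^2m\le k\le2n.
\end{equation}

\begin{lemma}\label{max}
$\E R_m^*\le Cm/\log^2m$.
\end{lemma}

\proof Let $J_n=\#(S[1,n]\cap S'[1,n])$, where $S'$ is an independent copy of
$S$. Theorems 2.2 and 2.3 of \cite{BCR} (arXiv numbering), which are stated for
centered walks with finite variance, imply
\[
\|J_n\|_4+\|\ol R_n\|_4\le Cn/\log^2n.
\]
The variable $W(k,l)$ is stochastically dominated by
$1+\#((-S[1,k])\cap S'[1,l])$. Expand the fourth power of this cardinality as a
sum over quadruples of sites. By Cauchy--Schwarz its expectation is at most
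$(\E J_k^4\,\E J_l^4)^{1/2}$. So (\ref{id}) gives, for $k+l\le m$,
\[
\|\ol R_{k+l}-\ol R_k\|_4\le\frac{C\sqrt{ml}}{\log m\,\log l}
\le C\Big(\frac lm\Big)^{1/3}\frac m{\log^2m}.
\]
Since $4/3>1$, Kolmogorov's chaining argument finishes the proof.\qed

We measure a finite set $A\subset\Z^2$ by its largest logarithmic potential,
\[
\Theta_m(A)=\sup_{z\in\Z^2}\sum_{y\in A}h_m(y-z).
\]
This quantity is monotone, subadditive and translation invariant in $A$, and it
is at least $\#A$. For $m\le l$,
\begin{equation}\label{scale}
\Theta_m(A)\le\Theta_l(A)\le(1+\log(l/m))\,\Theta_m(A).
\end{equation}

\begin{lemma}\label{pot}
{\rm (a)} For every $z$, the $L^2(\P^z)$ norm of $\#(S[0,m]\cap A)$ is at most
$C\Theta_m(A)/\log m$.

{\rm (b)} If $A$ lies in a square of side $a\sqrt m$, then
$\Theta_m(A)\le C(a)\sqrt{m\,\#A}$.

{\rm (c)} $\E\,\Theta_m(S[0,m])\le Cm/\log m$.
\end{lemma}

\proof By (\ref{hit}), the bound in (a) holds for the first moment, uniformly
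in $z$. For the second moment, apply the strong Markov property at the first of
the two sites to be hit. Part (b) follows from Cauchy--Schwarz, since the sum of
$h_m^2$ over any square of side $a\sqrt m$ is at most $C(a)m$.

For (c), use $h_m(y)\le1+\sum_i1_{\{|y|<2^{i+1}\}}$, the sum being over
$i\ge0$ with $2^i\le\sqrt m$. It follows that
\[
\Theta_m(A)\le\#A+25\sum_i\Big(\sum_q\#(A\cap q)^2\Big)^{1/2},
\]
where $q$ runs over the dyadic squares of side $2^i$. For $A=S[0,m]$, the strong
Markov property and (\ref{hit}) bound the expectation of the inner sum by
\[
2(r_m+1)\sum_{|y|<2^i}\P(y\in S[0,m])
\le\frac{Cm4^i}{\log^2m}\Big(1+\log\frac{\sqrt m}{2^i}\Big).
\]
Take square roots and sum over $i$.\qed

Given $w\in\Z^2$ and $L$, let $G_L(w)$ be the event
\[
\max_{i\le3m}|S_i-w|\le L\sqrt m,\qquad |S_{3m}-w|\le\sqrt m,\qquad
\Theta_m(S[0,3m])\le\frac{Lm}{\log m}.
\]

\begin{lemma}\label{visit}
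For each $a\ge1$ there are $L=L(a)\ge20$ and $c=c(a)>0$ with the following
property. If $m$ is large, and $z$, $y$ and a nonempty set $A$ all lie within
$a\sqrt m$ of $w$, then
\begin{gather}
\P^z\big(G_L(w),\ y\in S(m,2m]\big)\ge\frac c{\log m},\label{v1}\\
\P^z\Big(G_L(w),\ \#(S(m,2m]\cap A)\ge\frac{c\,\#A}{\log m}\Big)
\ge c\Big(\frac{\#A}{\Theta_m(A)}\Big)^2.\label{v2}
\end{gather}
\end{lemma}

\proof For a time interval $I$ put
\[
\sigma(I)=\frac{{\rm diam}\,S(I)}{\sqrt m}+\frac{\log m}m\,\Theta_m(S(I)).
\]
This is subadditive over closed intervals that share an endpoint. By Doob's
inequality and Lemma \ref{pot}(c), $\eps=\sup_m\P(\sigma[0,3m]>L_1/4)$ tends to
zero as $L_1\to\infty$.

Let $T$ be the first visit to $y$ after time $m$. By (\ref{llt}),
$\P^z(T\le2m)\ge c/\log m$. Counting visits to $y$ from time $T$ on,
\[
\HH(m)\,\P^z\big(T\le2m,\ \sigma[0,T]>L_1/2\big)
\le\sum_{m<k\le3m}\P^z\big(S_k=y,\ \sigma[0,k]>L_1/2\big).
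\]
On the last event, one half of $[0,k]$ has $\sigma>L_1/4$. Given that half, the
other half has the required displacement with probability at most $C/m$. Thus
the sum is at most $C\eps$. The strong Markov property also gives
\[
\P^z\big(T\le2m,\ \sigma[T,2m]>L_1/2\big)\le\eps\,\P^z(T\le2m).
\]
For large $L_1$ we conclude that
$\P^z(T\le2m,\ \sigma[0,2m]\le L_1)\ge c/\log m$.

On this event, the central limit theorem bounds from below the conditional
probability that $|S_{3m}-w|\le\sqrt m$. We lose at most half of that bound by
requiring also $\sigma[2m,3m]\le L_2$, if $L_2$ is large. This proves
(\ref{v1}). For (\ref{v2}), apply the Paley--Zygmund inequality to
$1_{G_L(w)}\#(S(m,2m]\cap A)$, using (\ref{v1}) and Lemma \ref{pot}(a).\qed

Taking for $A$ a full square shows that $\P^z(G_L(w))$ is bounded below.

\begin{lemma}\label{tame}
Let $k$ be a stopping time, $A=S[1,k]$, and $U$ a finite $\FF_k$-measurable
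set. Suppose that $\P(F\mid\FF_k)\ge p$ and that $S(k,k+l]\subset U$ on $F$.
Then with conditional probability at least $p/2$, the event $F$ occurs and
\begin{gather*}
\max_{j\le l}|\ol R^{(k)}_j|\le\frac Cp\,\frac l{\log^2l},\qquad
\Theta_l(S(k,k+l])\le\frac Cp\,\frac l{\log l},\\
W(k,l)\le\frac Cp\,\frac{\Theta_l(U\cap A)}{\log l},\qquad
R_{k+l}-R_k\le\frac Cp\,\frac{\Theta_l(U\setminus A)}{\log l}.
\end{gather*}
\end{lemma}

\proof By Lemmas \ref{max} and \ref{pot} and Markov's inequality, for large $C$
each inequality fails on $F$ with conditional probability at most $p/8$.\qed

A block $(k,k+l]$ satisfying these four inequalities will be called
\emph{tame}.

\section{Upper bounds for small deviations}

Fix $n$ and $x$, and write $E_t=\{R_t^*\le x\}$. Call a time $t\le n-l$
\emph{$(l,q)$-dangerous} if $\P(E_{t+l}\mid\FF_t)\le q$.

\begin{lemma}\label{danger}
The probability that $E_n$ occurs and there are $N$ $(l,q)$-dangerous times at
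mutual distance at least $l$ is at most $q^N$.
\end{lemma}

\proof Let $\tau_1$ be the first dangerous time, and let $\tau_{i+1}$ be the
first one that is at least $\tau_i+l$. These are stopping times, and
$\tau_N<\infty$ on the event in question. Conditioning on $\FF_{\tau_i}$ gives
\[
\P(\tau_i<\infty,\ E_{\tau_i+l})\le q\,\P(\tau_i<\infty,\ E_{\tau_i})
\le q\,\P(\tau_{i-1}<\infty,\ E_{\tau_{i-1}+l}).
\]
Now iterate.\qed

We begin with narrow tubes. A typical newly discovered site has unexplored
territory nearby on many scales, and each of these scales gives the walk a
chance to discover too much.

\begin{proposition}\label{up1}
There are $\theta,c,x_0>0$ such that, for $x_0\le x\le n^\theta$,
\[
\P(R_n^*\le x)\le\exp\Big\{-\frac{cn}{x\log n}\log\frac{\log n}{\log x}\Big\}.
\]
\end{proposition}

\proof Let $l=[x\log n]$. By Lemma \ref{mean} there is $C_3$ such that
\begin{equation}\label{few}
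R_{t'}-R_t\le C_3x\quad\mbox{on }E_{t'},\qquad\sqrt n\le t\le t'\le t+l.
\end{equation}
Let $D$ be a large constant. The integers $i$ with $Dx\log x\le4^i\le l/4$ will
be called scales, and $I$ will denote their number. Once $D$ is fixed, we can
take $\theta$ so small that $I$ is large and $I\ge c\log(\log n/\log x)$.

Call a discovery time $t$ \emph{$i$-early} if at most half of the dyadic square
of side $2^i$ containing $S_t$ has been discovered by time $t$. In every
square, at least half of the discoveries up to time $n$ are $i$-early.
Averaging over $i$, we find that at least $R_n/3$ discovery times are $i$-early
for at least $I/4$ scales. We claim that each such time $t$ in
$[\sqrt n,n-l]$ is $(l,e^{-cI})$-dangerous.

Condition on $\FF_t$ and put $t_i=t+4^i$. We first show that the walk is
unlikely to be far from $S_t$ at many of the times $t_i$. Let
$\xi_i=2^{-i}|S_{t_i}-S_{t_{i-1}}|$, with $t$ in place of $t_{i-1}$ at the
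smallest scale. These variables are independent and $\E\xi_i^2\le C$. If
$|S_{t_i}-S_t|>a2^i$, then $\xi_j>(a/4)2^{(i-j)/2}$ for some $j\le i$. So the
number of such $i$ is at most $\sum_j\nu_j$, where
\[
\nu_j=\#\{k\ge0:\xi_j>(a/4)2^{k/2}\},\qquad\P(\nu_j>k)\le Ca^{-2}2^{-k}.
\]
Fix $a$ so large that $\E e^{\nu_j/2}\le e^{1/32}$. Then
$\P(\sum_j\nu_j\ge I/8)\le e^{-I/32}$. Outside this event there are at least
$I/8$ scales $i$ for which $t$ is $i$-early and $|S_{t_i}-S_t|\le a2^i$.

Consider such a scale and put $m=4^i$. On $E_{t_i}$, by (\ref{few}), the square
containing $S_t$ still has at least $m/4$ undiscovered sites at time $t_i$. By
(\ref{v2}) and Lemma \ref{pot}(b), with conditional probability at least
$p=p(a)>0$ the walk discovers at least $c(a)m/(4\log m)$ of them in the next
$2m$ steps. This exceeds $C_3x$ if $D$, and then $x_0$, are large, and so it
forces the walk out of the tube. The intervals $[t_i,t_i+2\cdot4^i]$ are
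disjoint and lie in $[t,t+l]$. Conditioning successively, as in Lemma
\ref{danger}, we obtain
\[
\P(E_{t+l}\mid\FF_t)\le e^{-I/32}+(1-p)^{I/8}\le e^{-cI},
\]
which is the claim.

On $E_n$ there are thus at least $R_n/3-\sqrt n-l\ge r_n/4$ dangerous discovery
times. By (\ref{few}) we can select $cr_n/x$ of them at mutual distance at least
$l$. Lemma \ref{danger} completes the proof.\qed

In a wide tube the walk is in danger both where its past is sparse and where it
is dense. We show that a positive fraction of the range is discovered in one of
these two situations.

\begin{proposition}\label{up2}
Let $\theta\in(0,1)$. There are $c_1,c_2,b_0>0$ such that, if $m$ is a power of
$4$ and $n^\theta\le m\le n/b_0$, then
\[
\P\Big(R_n^*\le c_1\frac{m\log(n/m)}{\log^2m}\Big)\le e^{-c_2n/m}.
\]
\end{proposition}

\proof Constants may depend on $\theta$. Write
\[
\rho=\log(n/m),\qquad\lam=m/\log m,\qquad u=m/\log^2m.
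\]
We choose $b_0$ last, so $\rho$ and $m$ may be assumed large. By (\ref{gest}),
$c_3\rho u\le g(k,m)\le C_3\rho u$ for $\sqrt{nm}\le k\le n$. Take
$x=c_3\rho u/8$, and note that $x\le C\lam$ and $r_n\asymp\lam n/m$. Tile
$\Z^2$ by squares of side $\sqrt m$. Let $t\in[\sqrt{nm},n-2m]$, let $Q$ be the
square containing $S_t$, and put $A=S[1,t]\cap Q$.

\medskip\noindent{\sl Sparse squares.} There are $\eta\in(0,1)$ and $q<1$ such
that $t$ is $(2m,q)$-dangerous if $\#A\le\eta\rho\lam$.

Indeed, by the invariance principle, $S(t+m,t+2m]\subset Q$ with conditional
probability at least some $p_0>0$. On this event $W(t+m,m)+|\ol R^{(t+m)}_m|$
is at most
\[
\#\big(S(t+m,t+2m]\cap(A\cup S(t,t+m])\big)+|\ol R^{(t+m)}_m|.
\]
By (\ref{hit}) and Lemmas \ref{mean} and \ref{max}, the last expression has
conditional mean at most $C(\eta\rho+1)u$. For small $\eta$ and large $\rho$, it
exceeds $c_3\rho u/2$ with probability at most $p_0/2$. By (\ref{id}),
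$\ol R_{t+2m}-\ol R_{t+m}>2x$ with conditional probability at least $p_0/2$.

\medskip\noindent{\sl Dense squares.} There is $K\ge1$ with the following
property. For each $M'$ there is $q<1$ such that, when $\rho$ is large, $t$ is
$(2m,q)$-dangerous if $A$ has a subset $A'$ with
\begin{equation}\label{dense}
\#A'\ge K\rho\lam,\qquad\Theta_m(A')\le M'\#A'.
\end{equation}
Indeed, (\ref{v2}) gives $W(t+m,m)\ge cK\rho u$ with conditional probability at
least $c/M'^2$, while $\ol R^{(t+m)}_m>\rho u$ has probability at most $C/\rho$.
If $cK\ge C_3+c_3+1$, then (\ref{id}) gives $\ol R_{t+2m}-\ol R_{t+m}<-2x$ with
conditional probability at least $c/(2M'^2)$. Note that $K$ does not depend on
$M'$.

\medskip\noindent{\sl Counting.} Let $\delta>0$ be small. Call a block
$I_j=((j-1)m,jm]$ good if ${\rm diam}\,S(I_j)\le M\sqrt m$ and
$\Theta_m(S(I_j))\le M\lam$. These events are independent, and for large $M$
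each has probability at least $1-\delta/2$. Outside an event of probability
$e^{-c(\delta)n/m}$, at most $\delta n/m$ of the blocks in $[1,n]$ are not good.
Assume that this is so and that $E_n$ occurs. Then every block discovers at most
$r_m+2x\le C\lam$ sites.

Put $\delta'=\delta/(M+2)^2$. Call a discovery time $t$ \emph{regular} if
$t\in[\sqrt{nm},n-2m]$, its block is good, and that block discovers at least
$\delta'\lam$ sites in the square containing $S_t$. A good block meets at most
$(M+2)^2$ squares. The number of irregular discovery times is therefore at most
\[
C\lam\sqrt{n/m}+C\delta\lam n/m\le C'\delta r_n,
\]
where $C'$ does not depend on $\delta$.

Suppose that a regular time is preceded by at least $2K\rho\lam$ regular
discoveries in the same square $Q$. At least $K\rho\lam$ of these belong to
earlier blocks. Let $A'$ consist of the sites of $Q$ discovered by those earlier
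good blocks that discover at least $\delta'\lam$ sites of $Q$. By subadditivity,
(\ref{dense}) holds with $M'=M/\delta'$, so the time is dangerous. Every regular
time among the first $[\eta\rho\lam]$ discoveries in a square is dangerous as
well.

If a square has $\ell$ discoveries, of which $\ell'$ are irregular, it thus
accounts for at least
\[
\max\big\{\min(\ell,[\eta\rho\lam]),\ \ell-2K\rho\lam-1\big\}-\ell'
\ge\frac\eta{8K}\,\ell-\ell'
\]
dangerous times. To check the inequality, separate the cases
$\ell\le6K\rho\lam$ and $\ell>6K\rho\lam$. Sum over the squares, use
$R_n\ge r_n/2$, and take $\delta$ small in terms of $\eta/K$. This gives $cr_n$
dangerous discovery times. Since each block contains at most $C\lam$ of them, we
can select $cn/m$ at mutual distance at least $2m$. Now apply Lemma
\ref{danger}.\qed

\section{Lower bounds for small deviations}

We prescribe the behavior of the walk one block at a time, and the
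prescription may depend on the past. In this section $m=s^2$ is a large power of
$4$, and
\[
\lam=m/\log m,\qquad u=m/\log^2m,\qquad Q(w)=w+[0,s)^2\quad(w\in s\Z^2).
\]
Let $L=L(2)$ be as in Lemma \ref{visit}. There are two basic moves. Each starts
within $2s$ of a point $w$ and ends within $s$ of it.

A \emph{visit} to $w$ is a block of length $3m$ on which $G_L(w)$ occurs.

A \emph{trip} of depth $d$ from $w$ goes out to a distance of order $2^ds$ on
the left and comes back. Choose a sign and set
\begin{align*}
B_i&=w+2^is\big([-9,-7]\times\pm[7,9]\big),\\
U_i&=w+2^is\big([-20,-4]\times\pm[4,20]\big).
\end{align*}
The first block has length $m$, stays within $20s$ of $w$, and ends in $B_0$.
For $i=0,\dots,d$, a block of length $4^im$ goes from $B_i$ to $B_{i+1}$ inside
$U_i$. For $i=d,\dots,0$, a block of length $4^im$ goes from $B_{i+1}$ to $B_i$
inside $U_i$. The last block has length $m$, stays within $20s$ of $w$, and ends
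within $s$ of $w$. All $2d+4$ blocks are required to be tame. By the invariance
principle and Lemma \ref{tame}, each has conditional probability bounded below.
Neither this bound nor the constants of tameness depend on $d$. The trip lasts
between $4^dm$ and $4^{d+1}m$ steps.

In a narrow tube we use trips to pass the time in a region that is almost
completely covered.

\begin{proposition}\label{low1}
There are $\theta_1,C>0$ such that, if $m$ is a large power of $4$ and
$m\le n^{\theta_1}$, then
\[
\P(R_n^*\le C\lam)\ge
\exp\Big\{-\frac{Cn}{\lam\log n}\log\frac{\log n}{\log m}\Big\}.
\]
\end{proposition}

\proof Let $D$ be a large constant; $\theta_1$ is chosen after $D$. Let $d$ be
the least integer with $4^d\ge D\log n/\log m$, and put
\[
v=4^{-2d},\qquad N=\lceil Dd\log m\rceil,\qquad H=2^{d+6}s.
\]
Call $Q(w)$ \emph{filled} if it has at most $vm$ undiscovered sites. Let $b$ be
a multiple of $s$ in $[n^{1/4},2n^{1/4}]$. We may assume $H^2\le n^{1/4}$.

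\medskip\noindent{\sl The initial path.} The walk is recurrent and generates
$\Z^2$, so it is irreducible. For each of the four unit vectors, fix a path of
positive probability with that displacement. Fix also a closed loop of positive
probability. Let $\kappa$ bound the lengths and diameters of these five paths.

Consider the nearest neighbor route that follows the horizontal axis from $0$ to
$(b,0)$ and then covers $[b,b+H)\times[0,H)$ column by column, alternately
upward and downward. It ends at $(b+H-1,0)$. Whenever $\ol R<0$, advance one
site along the route by one of the fixed paths. Otherwise run the loop.
Repeating the loop discovers nothing, so $\ol R\le2\kappa$ throughout.

To bound $\ol R$ from below, consider $t$ consecutive advances beginning at time
$k$. If $k<b$, at most $C$ sites on the rest of the route have been discovered
already. The advances then discover at least $t-C$ sites, while the mean grows by
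at most $r_{\kappa t}\le t/2+C$. If $k\ge b$, they discover at least
$(t-CH)^+$ sites, while the mean grows by at most $\kappa te_b$. In either case
$\ol R$ falls by at most $C+CHe_b\le C\lam$. Hence $|\ol R|\le C\lam$ along the
whole path. As it discovers at most $Cn^{1/4}$ sites, its length is between
$n^{1/4}$ and $\sqrt n$, and its probability is at least $e^{-C\sqrt n}$. From
then until time $2n$ we have $e_k\asymp1/\log n$.

\medskip\noindent{\sl The feedback rule.} List the squares $Q(w)$ in
$[b+H,\infty)\times[0,H)$ column by column, alternately upward and downward. We
work on one square until $N$ visits to it have been made, and then pass to the
next. If the square is not filled at that moment, we declare failure and stop.
Otherwise we stop after the first move that ends at or after time $n$. While we
work on $Q(w)$, three moves are available.

(i) A visit to $w$. It raises $\ol R$ by at most $L\lam$ and lowers it by at
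most $Cm/\log n$.

(ii) A trip of depth $d$ from $w$, with the sign directed toward the middle of
the strip. Each $U_i$ is covered by filled squares. By tameness and Lemma
\ref{pot}(b), the trip discovers at most
\[
C\lam+C\sqrt v\sum_{i\le d}4^i\lam\le C\lam
\]
sites, with $C$ independent of $D$. The mean grows by an amount between
$cD\lam$ and $CD\lam$. For large $D$ the net change of $\ol R$ therefore lies in
$[-C_3\lam,0]$, for some $C_3=C_3(D)$.

(iii) A \emph{foray}. Let $a=\lceil L\rceil+2$ and $Q'=Q(w+(as,0))$, and suppose
that at least half of $Q'$ is undiscovered. A foray is a block of length $3m$ on
which the event in (\ref{v2}) occurs, with $L'=L(a+1)$ in place of $L$ and with
$A$ the undiscovered part of $Q'$. Its probability is bounded below. For small
$\theta_1$ it raises $\ol R$ by an amount between $c_3\lam$ and $L'\lam$.

We make a foray if $\ol R<0$, a trip if $\ol R>(C_3+c_3)\lam$, and a visit
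otherwise. This keeps $|\ol R_k|\le C\lam$, also during the moves.

We must check that forays remain possible. The quantity $(c_3\lam-\ol R)^+$ is
always at most $C\lam$. A foray lowers it by at least $c_3\lam$, a trip leaves
it at zero, and a visit raises it by at most $Cm/\log n$. So the number of
forays made while working on one square is at most
\begin{equation}\label{foray}
C+CN\frac{\log m}{\log n}\le C+C\theta_1\log(1/\theta_1)\log m.
\end{equation}
Up to the present time only forays can have entered $Q'$, and only those made
from a bounded number of squares. Each discovers at most $L'\lam$ sites. By
(\ref{foray}) they have discovered fewer than $m/2$ sites in all, provided
$\theta_1$ is small and $m$ is large. By induction the rule can always be
followed.

\medskip\noindent{\sl The cost.} Let $\Q$ be the law under which the walk
follows the initial path, and each subsequent block is conditioned on its
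prescribed event. By (\ref{v1}), under $\Q$ each visit to $w$ hits a given site
of $Q(w)$ with conditional probability at least $c/\log m$. By Markov's
inequality, the conditional probability of failure at a given square is at most
$v^{-1}e^{-cN/\log m}$, which is at most $1/2$ for large $D$.

A filled square contains at least $m/2$ sites of the range. Hence at most
$J=Cn/(m\log n)$ squares are begun, and $\Q(\mbox{no failure})\ge2^{-J}$. There
are at most $CNJ$ visits and forays, and at most $2n/(4^dm)$ trips. The total
number of blocks is thus at most $Cdn/(\lam\log n)$. Each conditioning event has
probability bounded below, so
\[
\P(R_n^*\le C\lam)\ge2^{-J}\exp\Big\{-C\sqrt n-\frac{Cdn}{\lam\log n}\Big\}.
\]
This is the stated bound.\qed

In a wide tube the walk need cover only a small fraction of each square, and
trips play the opposite role. They take the walk to places where its past is
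sparse, and so they raise $\ol R$.

\begin{proposition}\label{low2}
Let $\theta\in(0,1)$. There are $C,b_0$ such that, if $m$ is a power of $4$ and
$n^\theta\le m\le n/b_0$, then
\[
\P\Big(R_n^*\le C\frac{m\log(n/m)}{\log^2m}\Big)\ge e^{-Cn/m}.
\]
\end{proposition}

\proof Constants may depend on $\theta$. We choose $v,D_0,K,d,j_0,b_0$ in that
order; $v$ is small and the others are large. Put $w_j=(js,0)$ and $Q_j=Q(w_j)$.
The construction proceeds in stages. Stage $j$ starts at a time $k_j$, and for
$j\ge j_0$ we set
\[
\rho_j=\log(k_j/m),\qquad N_j=\lceil K\rho_j\rceil.
\]
Every block is required to be tame. Besides trips of depth $d$, we use the
following moves in stage $j$.

A \emph{deposit} is a visit to $w_j$ which, if $Q_j$ has at least $vm$
undiscovered sites, discovers at least $cv\lam$ of them. By (\ref{v2}) its
conditional probability is at least $c(v)$.

A \emph{drain} uses the previous square $Q_{j-1}$, which will have received
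$N_{j-1}$ deposits. There are two cases.

(a) Suppose that $Q_{j-1}$ has at least $vm$ undiscovered sites. Let $A'$ be the
set of its sites discovered by those deposits. Then $\#A'\ge cvN_{j-1}\lam$ and
$\Theta_m(A')\le LN_{j-1}\lam$. The drain is a visit to $w_j$ that hits at least
$c_3vN_{j-1}u$ sites of $A'$. By (\ref{v2}), for a suitable $c_3$ independent of
$v$ and $K$, this has conditional probability at least $c(v)$.

(b) Otherwise, the drain begins with a block of length $m$ that stays within
$20s$ of $w_j$ and ends in the central quarter of $Q_{j-1}$. It continues with
$D_0$ blocks of length $m$ that stay in $Q_{j-1}$ and end in its central
quarter. By tameness and Lemma \ref{pot}(b), each of these $D_0$ blocks discovers
at most $C\sqrt v\,\lam$ sites, with $C$ independent of $v$. Since
$me_{2n}\ge c\lam$, we can fix $v$ so that this is at most $me_{2n}/2$.

A \emph{short move} is a deposit followed by a drain.

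Each stage $j=0,\dots,j_0-1$ consists of one visit to $w_j$, and stage $j_0$
consists of $N_{j_0}$ deposits. By (\ref{id}) and tameness,
$|\ol R_k|\le C(j_0)u$ during these stages. Afterward put
$Y_k=\ol R_k-\ol R_{k_{j_0+1}}$. In stage $j>j_0$ we make a trip from $w_j$ if
$Y<0$, and a short move otherwise. The stage ends after $N_j$ short moves. We
stop after the first move that ends at or after time $n$.

We prove the following by induction over the moves. The constants $C_4,C_5,c_4$
do not depend on $d$ or $j_0$.
\begin{enumerate}
\item[(A)] A short move in stage $j$ has net change at most $0$, and during it
$Y$ moves by at most $C_4\rho_ju$.
\item[(B)] A trip in stage $j$ has net change at least $c_44^d\rho_ju$, and
during it $Y$ moves by at most $C4^d\rho_ju$.
\item[(C)] Stage $j$ contains at most $C_54^{-d}\rho_j$ trips.
\end{enumerate}
We will take $4^d\ge C_5$ and $\rho_{j_0}\ge4^d$. Suppose that the assertions
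hold for all earlier moves, and that the present stage is $j$. By (C), each stage
$i\ge j_0$ has so far lasted at most $C\rho_im$. For large $j_0$ it follows that,
throughout the next move,
\begin{equation}\label{slow}
\rho_j\le\log(k/m)\le2\rho_{j-1},
\end{equation}
and that (\ref{gest}) applies to each of its blocks.

\medskip\noindent{\sl Proof of} (A). By (\ref{id}), (\ref{gest}) and tameness,
a block of length $m$ or $3m$ raises $\ol R$ by at most $C_3\log(k/m)\,u$. Here
$C_3$ is independent of $v$, $D_0$ and $K$, since the term $\ol R^{(k)}_l$ is
absorbed when $j_0$ is large. In case (a), by (\ref{slow}), the net change is at
most
\[
(4C_3-c_3vK)\rho_{j-1}u.
\]
In case (b) it is at most
\[
2C_3\log(2n/m)\,u-\tfrac12D_0me_{2n}\le(C-cD_0)\lam.
\]
Choose $D_0$ and $K$ so that both bounds are negative.

The short move stays in the set $U$ of points within $Ls$ of $w_j$. An earlier
block can meet $U$ only if it belongs to a stage $i\ge j-2L$. A block of a trip
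that is confined to $U_{i'}$ lies at least $4\cdot2^{i'}s$ to the left of $w_j$.
So only boundedly many blocks of each trip meet $U$, and these have length at
most $Cm$. By (C), each stage has at most $\rho_j$ trips. Subadditivity and
tameness now give
\[
\Theta_m(U\cap S[1,k])\le C\rho_j\lam
\]
throughout the move, with $C$ independent of $C_5$, $d$ and $j_0$. Thus each
block of the move has $W\le C\rho_ju$. Together with (\ref{id}), this proves (A)
and fixes $C_4$.

\medskip\noindent{\sl Proof of} (B). By (\ref{gest}), the sum of the terms $g$
over the blocks of the trip lies between $2c_44^d\rho_ju$ and $C4^d\rho_ju$,
where $c_4$ depends only on $\theta$ and the step distribution. Define
\[
C_5=1+(K+2)C_4/c_4.
\]
The terms $\ol R^{(k)}$ contribute at most $C4^du$. Only the last $C2^d$ stages
can meet the trip, and each has lasted at most $C\rho_jm$. By tameness and
(\ref{scale}), the set of sites visited in these stages, including the present
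trip, has $\Theta_{4^dm}\le Cd2^d\rho_j\lam$. Hence the sum of the terms $W$ over
the $2d+4$ blocks is at most
\[
Cd^22^d\rho_ju,
\]
with $C$ independent of $d$. Taking $d$, and then $j_0$, large proves (B).

\medskip\noindent{\sl Proof of} (C). Put $\Delta=c_44^d\rho_ju$. By (A), (B) and
the feedback rule, $Y\ge-C_4\rho_ju$ at the start of stage $j$. Each trip lowers
$(\Delta-Y)^+$ by at least $\Delta$, and each short move raises it by at most
$C_4\rho_ju$. The number of trips is therefore at most
\[
1+\frac{(N_j+1)C_4}{c_44^d}\le C_54^{-d}\rho_j.
\]
This closes the induction.

\medskip
By (A), (B) and the feedback rule, $|\ol R_k|\le Cu\log(n/m)$ for all $k\le n$.
The construction has at most $2n/m$ blocks, and each has conditional probability
bounded below. The proposition follows.\qed

\noindent{\bf Proof of Theorem \ref{main}:} Fix a small $\theta\le\theta_1/2$
for which Proposition \ref{up1} holds.

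Suppose first that $x_0\le x\le n^\theta$. Then
\[
\Psi(n,x)\asymp\frac n{x\log n}\log\frac{\log n}{\log x}.
\]
The upper bound is Proposition \ref{up1}. For the lower bound, apply Proposition
\ref{low1} with the largest power of $4$ satisfying $Cm/\log m\le x$. For this
$m$ we have $m/\log m\asymp x$ and $m\le x^2\le n^{\theta_1}$.

Now suppose that $x>n^\theta$, and write $x=\eps n/\log^2n$ with
$\eps\le\eps_0$. Then
\[
\log(x\log^2x)=\log n-\log(1/\eps)+O(1),
\]
so $\Psi(n,x)\asymp\eps^{-1}\log(1/\eps)$. Given a constant $\alpha>0$, choose a
power of $4$, say $m$, within a factor $4$ of $\alpha\eps n/\log(1/\eps)$. If
$\eps_0$ is small and $x_0$ is large, then $n^\theta\le m\le n/b_0$ and
\[
\frac{m\log(n/m)}{\log^2m}\asymp\alpha x,\qquad
\frac nm\asymp\frac{\Psi(n,x)}\alpha,
\]
with constants independent of $\alpha$. Apply Proposition \ref{up2} with
$\alpha$ large and Proposition \ref{low2} with $\alpha$ small.\qed

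\section{Chung's law of the iterated logarithm}

\noindent{\bf Proof of Theorem \ref{chung}:} Let
\[
\varphi(n)=\frac{n\log\log\log n}{\log^2n\,\log\log n}.
\]
For fixed $\alpha>0$ we have
$\Psi(n,\alpha\varphi(n))\sim\alpha^{-1}\log\log n$.

Take $n_j=2^j$. For small $\alpha$, Theorem \ref{main} shows that the
probabilities $\P(R^*_{n_j}\le\alpha\varphi(n_j))$ are summable. The
Borel--Cantelli lemma and the monotonicity of $R^*_n$ give
$\liminf R_n^*/\varphi(n)\ge\alpha/2$ almost surely.

For the other direction, note that $R_{k+l}-\#S(k,k+l]$ lies in $[0,k]$, and so
does its mean. Thus
\begin{equation}\label{shift}
|\ol R_{k+l}-\ol R_l^{(k)}|\le k.
\end{equation}
Take $n_j=\lceil e^{j^2}\rceil$ and consider the independent events
\[
A_j=\Big\{\max_{l\le n_j-n_{j-1}}\big|\ol R_l^{(n_{j-1})}\big|
\le\alpha\varphi(n_j)\Big\}.
\]
For large $\alpha$, Theorem \ref{main} gives $\P(A_j)\ge1/j$ for all large $j$,
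so infinitely many $A_j$ occur. Since $n_{j-1}=o(\varphi(n_j))$, (\ref{shift})
yields $\liminf R_n^*/\varphi(n)\le\alpha$ almost surely.

Finally, by (\ref{shift}) the liminf is, for every $k$, a function of
$X_{k+1},X_{k+2},\dots$ alone. It is constant by Kolmogorov's zero-one law.\qed

\noindent{\bf Proof of Corollary \ref{gam}:} By the functional form \cite{Ba}
of Le Gall's theorem \cite{LG}, the processes $n^{-1}\log^2n\,\ol R_{[nt]}$,
$0\le t\le1$, converge in law to the continuous process $-\beta\gamma_t$, for a
constant $\beta>0$. Hence $n^{-1}\log^2n\,R_n^*$ converges in law to
$\beta\sup_{t\le1}|\gamma_t|$. For fixed $\eps\le\eps_0$,
\[
\lim_{n\to\infty}\Psi(n,\eps n/\log^2n)=\eps^{-1}\log(1/\eps).
\]
Let $n\to\infty$ in Theorem \ref{main}. The portmanteau theorem gives
\begin{align*}
\P\Big(\beta\sup_{t\le1}|\gamma_t|\le\eps\Big)
&\ge e^{-C_1\eps^{-1}\log(1/\eps)},\\
\P\Big(\beta\sup_{t\le1}|\gamma_t|<\eps\Big)
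&\le e^{-C_2\eps^{-1}\log(1/\eps)},
\end{align*}
and the corollary follows.\qed

\end{document}
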